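\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\texttt{SC}}
\newcommand{\LEX}{\texttt{LEX}}
\newcommand{\locs}{\mathbf{P}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{Which Norms on $\mathbb{R}^d$ Admit an Optimal Strategy-proof Mechanism?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the line, the median is strategy-proof and minimizes the total distance to the agents. In higher dimensions the standard substitute is the coordinate-wise median. Its worst-case approximation ratio in $\LL_q(\R^d)$ grows from $1$ at $q=1$ to $3$ at $q=\infty$ [Gravin, Jia 2025], and in Euclidean space no deterministic strategy-proof mechanism has a better worst case [Jia 2026]. This suggests that $\LL_\infty$ is the hardest norm for strategic facility location.

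We show that in $\LL_\infty(\R^d)$ strategy-proofness costs nothing: for every dimension and every number of agents, a deterministic, anonymous, polynomial-time strategy-proof mechanism returns an \emph{exactly optimal} facility. We then find all norms that admit an optimal strategy-proof mechanism. They are precisely the $\LL_1$-sums of three kinds of spaces: $\LL_\infty$, the range norm $\max_j y_j-\min_j y_j$, and the $\LL_1$ norm on a zero-sum hyperplane. For every other norm, even randomized mechanisms that are strategy-proof in expectation lose a constant factor. In particular, this gives a general randomized lower bound for the utilitarian cost in Euclidean space. We also show that every finite metric space embeds in a canonical space, its tight span, on which the optimum is strategy-proof.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In strategic facility location, $n$ agents report points in a metric space and a planner opens one facility. Every agent wants the facility close to her own point, while the planner wants to minimize the sum of the distances and cannot use payments. Since the work of Procaccia and Tennenholtz~\cite{PT13}, this has been the main model for measuring how much efficiency must be given up to make truthful reporting a dominant strategy.

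On the line nothing has to be given up, because the median is both optimal and strategy-proof~\cite{Black48,Moulin80}. The social choice literature found that this breaks down in Euclidean space, where for $d\ge3$ even Pareto optimality is incompatible with anonymity and strategy-proofness~\cite{PSS92}. Computer scientists have therefore concentrated on approximation, mostly through the coordinate-wise median. The known results are as follows.

\begin{description}
\item[$\LL_1$.] The problem splits into $d$ problems on the line, and the coordinate-wise median is optimal.
\item[$\LL_2$.] The coordinate-wise median has ratio $\sqrt2$ in the plane~\cite{Meir19,GH23}. Gravin and Jia~\cite{GJ25} showed that its worst ratio over all dimensions is $\sqrt{6\sqrt3-8}\approx1.55$. Jia~\cite{Jia26} recently proved that no deterministic strategy-proof mechanism improves on this constant.
\item[$\LL_q$ and $\LL_\infty$.] The tight dimension-free guarantee of the coordinate-wise median increases with $q$ and equals $3$ in $\LL_\infty$~\cite{GJ25}; see also~\cite{Hastings26}. We know of no earlier deterministic mechanism with a better dimension-free guarantee in $\LL_\infty$. A random dictator achieves $2$.
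\item[Randomization.] Barak~\cite{Barak26} obtained the ratio $4/\pi$ in the Euclidean plane and proved lower bounds for generalized random dictators. Hastings and Ivkov~\cite{HI26} point out that no general lower bound is known for randomized mechanisms under the utilitarian cost.
\item[Other domains.] The optimum is strategy-proof on trees, and on the simplex of budget divisions with $\LL_1$ distances~\cite{LNP08,GKSA19,FPPV21}. On a circle, onto strategy-proof rules are dictatorial~\cite{SV02}, and on long discrete cycles they are nearly so~\cite{DFMN12}.
\end{description}

\subsection{Our Results}
\label{sec:results}
We address the question that comes before any approximation guarantee.
\begin{quote}
For which norms on $\R^d$ does strategy-proofness force a loss of efficiency?
\end{quote}
The answer involves three families of $k$-dimensional spaces, $k\ge1$:
\begin{align*}
&\text{the \emph{maximum norm}} && \textstyle\max_j|y_j| &&\text{on }\R^k,\\
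&\text{the \emph{range norm}} && \textstyle\max_j y_j-\min_j y_j &&\text{on }\R^{k+1}/\R(1,\dots,1),\\
&\text{the \emph{budget norm}} && \textstyle\sum_j|y_j| &&\textstyle\text{on }\{y\in\R^{k+1}:\sum_j y_j=0\}.
\end{align*}
The \emph{$\LL_1$-sum} of normed spaces is their product, equipped with the sum of their norms.

\begin{theorem}
\label{thm:main}
For every finite-dimensional real normed space, exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The space is linearly isometric to an $\LL_1$-sum of maximum, range, and budget norms. Then for every $n$, choosing the lexicographically smallest optimal facility is strategy-proof.
\item There are $\gamma>0$ and $n_0$ such that, for all $n\ge n_0$, every randomized mechanism that is strategy-proof in expectation has approximation ratio greater than $1+\gamma$.
\end{enumerate}
\end{theorem}

The theorem and its proof give the following.
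\begin{enumerate}
\item The best approximation ratio in $\LL_\infty(\R^d)$ is $1$, for all $d$ and $n$, compared with $3$ for the coordinate-wise median. The mechanism is deterministic, anonymous, and Pareto optimal, and it is computed by $d+1$ linear programs.
\item For $d\ge2$, an optimal strategy-proof mechanism exists in $\LL_q(\R^d)$ for all $n$ if and only if $q\in\{1,\infty\}$. Up to linear maps, the unit balls that admit such a mechanism are the square and the regular hexagon for $d=2$. For $d=3$ they are the octahedron, the cube, the hexagonal bipyramid, the rhombic dodecahedron, and the cuboctahedron.
\item For all remaining norms, randomization cannot bring the ratio arbitrarily close to $1$. To our knowledge this is new even in the Euclidean plane. The gap we obtain is small: in Euclidean space we give the explicit value $\gamma=10^{-3}$ in all dimensions $d\ge2$, for $n$ divisible by $4$.
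\item The optimum is strategy-proof on the tight span of every finite metric space. Thus the impossibility results for finite networks disappear once suitable extra locations are available.
\end{enumerate}

The proof goes through a geometric property of the dual unit ball, which we call being \emph{three-level}. Section~\ref{sec:approx} shows that this property is sufficient (Theorem~\ref{thm:UB}) and necessary (Theorem~\ref{thm:LB}). Section~\ref{sec:class} classifies the norms that have it (Theorem~\ref{thm:class}). These three results together are Theorem~\ref{thm:main}.

\subsection{Additional Related Work}
\label{sec:related}
The closest positive result is the strategy-proofness of utilitarian budget aggregation, due to Lindner, Nehring, and Puppe~\cite{LNP08} and Goel et al.~\cite{GKSA19}; see also Freeman et al.~\cite{FPPV21}. The budget norm case of Theorem~\ref{thm:main}(i) is essentially their result, and the case of $\LL_\infty(\R^2)$ follows from its isometry with $\LL_1(\R^2)$. The new positive cases are the maximum and range norms in dimension at least $3$. Both have been studied without incentives~\cite{HK10,LY18}, the latter under the name of the tropical metric. Gershkov, Moldovanu, and Shi~\cite{GMS20} determine the norms and bases for which coordinate-wise medians are strategy-proof.

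El-Mhamdi et al.~\cite{EFGH23} showed that the manipulability of the Euclidean geometric median in a large population is governed by the Hessian of the social cost. Our lower bound starts from this idea. Walsh~\cite{Walsh20} gave a small constant lower bound for deterministic mechanisms in the Euclidean plane, and our explicit instance is of the same kind. Mechanisms whose output space is larger than the space of reports are studied by Gomes et al.~\cite{GKSS26}.

\section{Preliminaries}
\label{sec:prelim}
Fix a norm $\norm{\cdot}$ on $\R^d$. A profile is a tuple $\locs=(p_1,\dots,p_n)$ of points, and the social cost of a facility $y$ is $\SC(\locs,y)=\sum_i\norm{y-p_i}$. A mechanism $\mech$ maps each profile to a point, which may be random. It is \emph{strategy-proof} (\emph{in expectation}, if randomized) when
\[
\Ex\norm{\mech(\locs)-p_i}\le\Ex\norm{\mech(p_i',\locs_{-i})-p_i}\qquad\text{for all }\locs,\ i,\ p_i'.
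\]
Its \emph{approximation ratio} is the least $\alpha$ with $\Ex\,\SC(\locs,\mech(\locs))\le\alpha\min_y\SC(\locs,y)$ for all $\locs$. In a strategy-proof mechanism, a group of agents at a common location cannot gain from a joint misreport, as one sees by changing their reports one at a time~\cite{LSWZ10}. The mechanism $\LEX$ returns the lexicographically smallest minimizer of $\SC(\locs,\cdot)$.

Let $B$ be the unit ball and $B^*=\{a:\ip ay\le1\ \forall y\in B\}$ the dual ball. The norm is \emph{polyhedral} if $B^*$ is a polytope. In that case let $A$ be its vertex set, so that $\norm y=\max_{a\in A}\ip ay$. For $a\in A$ let
\[
E_a=\{b-a:[a,b]\text{ is an edge of }B^*\},\qquad E=\bigcup_{a\in A}E_a .
\]
We also refer to these vectors as edges. A vertex $a$ maximizes $\ip{\cdot}{y}$ if and only if $\ip fy\le0$ for all $f\in E_a$.

A \emph{flat} is a subspace spanned by a subset of $E$. A \emph{test vector} is a vector $v\ne0$ such that $v^\perp$ is a flat. Equivalently, $v$ is determined up to scale by the edges orthogonal to it. We call $\ip xv$ the \emph{level} of $x$ at $v$. A norm is \emph{three-level} if it is polyhedral and
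\begin{equation}
\label{eq:three}
\ip av\in\{-\norm v,\ 0,\ \norm v\}\qquad\text{for every vertex $a\in A$ and every test vector $v$.}
\end{equation}
This property is invariant under linear isometries. It says that when the facility moves along a test vector, each agent's cost falls at full speed, stays constant, or rises at full speed.

\begin{claim}
\label{cl:examples}
The maximum, range, and budget norms are three-level. An $\LL_1$-sum is three-level if and only if all its summands are.
\end{claim}
\begin{proof}
All one-dimensional norms are three-level, so let $k\ge2$.

For the maximum norm, $A=\{\pm e_j\}$, and a test vector is determined up to scale by equations $v_i=\pm v_j$. Setting to zero all coordinates that are not largest in absolute value preserves these equations. So $v$ is a multiple of a vector in $\{0,\pm1\}^k$.

For the range norm, $A=\{e_i-e_j:i\ne j\}$. The face maximizing $y$ is spanned by the $e_i-e_j$ with $y_i$ largest and $y_j$ smallest. It is a product of two simplices, so all edges have the form $e_i-e_j$. A test vector is therefore a multiple of a $0/1$ vector, at which the vertices have levels $0,\pm1$.

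For the budget norm, $B^*$ is the projection of $[-1,1]^{k+1}$ to the zero-sum hyperplane. A test vector is determined by equations $v_j=0$, so it is a multiple of $(e_i-e_j)/2$. Sign vectors have levels $0,\pm1$ at this vector.

The dual ball of an $\LL_1$-sum is the product of the dual balls. Each of its edges lies in one factor, so its test vectors are exactly the test vectors of the summands.
\end{proof}

\section{Approximation Guarantees}
\label{sec:approx}

\subsection{Upper Bounds on Approximation Ratios}
\label{sec:upper}
To compare a true report with a false one, we shift the agent's weight continuously from the first to the second. The optimum then moves by finitely many steps along test vectors. A step occurs only if the false report favors it more than the true one does. In a three-level norm, an agent who benefits from a step already favors it as much as any report can.

\begin{theorem}
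\label{thm:UB}
For every three-level norm and every $n$, the mechanism $\LEX$ is strategy-proof.
\end{theorem}
\begin{proof}
Let $\locs$ and $\locs'$ differ only in that one agent reports $x'$ instead of her true location $x$. Consider the arrangement of hyperplanes $\{y:\ip e{y-p}=0\}$, where $e\in E$ and $p$ is a point of $\locs$ or $\locs'$. On each closed cell, every function $\norm{y-p}$ equals $\ip a{y-p}$ for a fixed $a\in A$. Each one-dimensional cell is parallel to a unit test vector $v$. By~\eqref{eq:three}, each of these functions has slope $-1$, $0$, or $1$ in direction $v$ on that cell.

For $t\in[0,1]$ and a small vector $\eta$, put
\[
G_t(y)=\SC(\locs,y)+t\bigl(\norm{y-x'}-\norm{y-x}\bigr)+\ip\eta y .
\]
This function is convex, coercive, and affine on cells. Its set of minimizers $M_t$ is thus a compact convex union of cells. We choose $\eta$ so that
\begin{enumerate}[label=(\alph*)]
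\item $M_0=\{\LEX(\locs)\}$ and $M_1=\{\LEX(\locs')\}$;
\item no $G_t$ is constant on a two-dimensional cell;
\item $\ip\eta v$ is not an integer for any unit test vector $v$.
\end{enumerate}
Condition (a) is a finite system of strict inequalities between values at vertices of the arrangement. It holds at $\eta=(\eps,\eps^2,\dots,\eps^d)$ for small $\eps>0$, and hence on an open set. Condition (b) can fail for a given cell only if the projection of $\eta$ to the direction plane of that cell lies on one particular line. So (b) and (c) exclude only a set of measure zero.

The value $\min G_t$ is the minimum of finitely many affine functions of $t$, one for each vertex of the arrangement. Hence there are $0=t_0<t_1<\dots<t_k=1$ and vertices $y_1,\dots,y_k$ with $y_j\in M_t$ for all $t\in[t_{j-1},t_j]$. By (a), $y_1=\LEX(\locs)$ and $y_k=\LEX(\locs')$. It suffices to show that $\norm{y_{j+1}-x}\ge\norm{y_j-x}$ whenever $y_{j+1}\ne y_j$.

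The segment from $y_j$ to $y_{j+1}$ lies in $M_{t_j}$. By (b) its direction is a unit test vector $v$. Since $0<t_j<1$, all the convex functions $\norm{y-p}$ appear in $G_{t_j}$ with positive weights. As $G_{t_j}$ is constant on the segment, each of them is affine there. Let $s,s'\in\{-1,0,1\}$ be the slopes of $\norm{y-x}$ and $\norm{y-x'}$, and let $\sigma\in\mathbb Z$ be the slope of $\SC(\locs,y)$. The slope of $G_t$ is
\[
\sigma+\ip\eta v+t(s'-s).
\]
It vanishes at $t=t_j$, so $s'\ne s$ by (c). It is at most $0$ at $t=t_{j+1}$, because $y_{j+1}\in M_{t_{j+1}}$. Therefore $s>s'\ge-1$, and so $s\ge0$.
\end{proof}

In $\LL_\infty(\R^d)$, the optimal cost is the minimum of $\sum_ic_i$ subject to $c_i\ge\pm(y_j-p_{i,j})$ for all $i,j$. Minimizing $y_1,\dots,y_d$ in turn over the optimal solutions computes $\LEX$ in polynomial time.

The same argument applies to arbitrary finite metrics. For a metric $\rho$ on $\{1,\dots,d\}$, let
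\[
\Delta=\{y\in\R^d:y_j+y_k\ge\rho(j,k)\text{ for all }j,k\}.
\]
The \emph{tight span} $T$ of $\rho$~\cite{Isbell64,Dress84} is the set of coordinate-wise minimal points of $\Delta$, with the $\LL_\infty$ distance. The map $j\mapsto\rho(j,\cdot)$ embeds the original space isometrically in $T$.

\begin{corollary}
\label{cor:tight}
On the tight span of any finite metric space, some deterministic anonymous strategy-proof mechanism $T^n\to T$ always returns an optimal facility.
\end{corollary}
\begin{proof}
Return the lexicographically smallest minimizer of the social cost over $\Delta$. In the proof of Theorem~\ref{thm:UB}, add the hyperplanes $y_j+y_k=\rho(j,k)$ to the arrangement and minimize $G_t$ over $\Delta$, which is now a union of cells. One-dimensional cells still have directions in $\{0,\pm1\}^d$, as in Claim~\ref{cl:examples}. With these directions in place of the unit test vectors, the same proof gives strategy-proofness.

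It remains to see that the output lies in $T$. Let $p\in T$ and $y\in\Delta$. By minimality, each $j$ has a $k$ with $p_j+p_k=\rho(j,k)$, and then $p_j-y_j\le y_k-p_k$. Thus $\norm{y-p}_\infty=\max_k(y_k-p_k)$, which is nondecreasing in $y$. So the lexicographically smallest minimizer is a minimal point of $\Delta$.
\end{proof}

\subsection{Lower Bounds on Approximation Ratios}
\label{sec:lower}
\begin{theorem}
\label{thm:LB}
If a norm is not three-level, then there are $\gamma>0$ and $n_0$ such that, for all $n\ge n_0$, every mechanism that is strategy-proof in expectation has ratio greater than $1+\gamma$.
\end{theorem}

In this subsection the norm is arbitrary, and $A$ denotes the set of its gradients at points of differentiability. For polyhedral norms this agrees with the earlier definition. Such points are dense, so $\norm y=\sup_{a\in A}\ip ay$. Also $A=-A$.

For a smooth compactly supported $\varphi\ge0$, the function $F_\varphi(y)=\int\norm{x+y}\varphi(x)\,dx$ is smooth and convex. Its Hessian at the origin is
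\[
H_\varphi=\int\norm x\,\nabla^2\varphi(x)\,dx .
\]
These matrices form a convex cone $\HH$ of positive semidefinite matrices. Let $\HH_+$ consist of the positive definite ones. The distributional Hessian of a convex function is a measure with positive semidefinite values, and $H_\varphi$ is the integral of $\varphi$ against this measure for the norm. If $\varphi(0)>0$ then $H_\varphi\in\HH_+$, because near the origin the norm is not affine in any direction. In particular $\HH_+\neq\emptyset$.

Call a symmetric matrix $M$ \emph{compatible} if
\[
\ip a{Ma}\ge\ip a{Mb}\qquad\text{for all }a,b\in A .
\]
Limits of compatible matrices are compatible. Theorem~\ref{thm:LB} follows from the next two lemmas.

\begin{lemma}
\label{lm:hessian}
If $H^{-1}$ is not compatible for some $H\in\HH_+$, then the conclusion of Theorem~\ref{thm:LB} holds.
\end{lemma}
\begin{proof}
Write $H=H_\varphi$. After symmetrizing and rescaling, we may assume that $\varphi$ is an even probability density. Then $F=F_\varphi$ is the social cost of a population with density $\varphi$. It is even and has Hessian $H$ at $0$. So $0$ is its unique minimizer, and $F$ is strictly convex near $0$.

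Choose points $x,x'$ at which the norm has gradients $a,b$ with $\ip a{H^{-1}(b-a)}>0$. Let
\[
\Phi(z)=F(z)+\eps\norm{x-z},\qquad\Phi'(z)=F(z)+\eps\norm{x'-z}.
\]
As $\eps\to0$, minimizers $y$ of $\Phi$ and $y'$ of $\Phi'$ tend to $0$, so they are unique for small $\eps>0$. The vector $\nabla F(y)/\eps$ is a subgradient of the norm at $x-y$, and hence tends to $a$. Thus $y=\eps H^{-1}a+o(\eps)$, and likewise $y'=\eps H^{-1}b+o(\eps)$. It follows that
\[
\norm{x-y}-\norm{x-y'}=\eps\ip a{H^{-1}(b-a)}+o(\eps).
\]
Fix a small $\eps$ for which this difference is positive, and call it $5\delta$. By convexity and uniqueness of the minimizers, there is $\kappa>0$ such that for all $z$,
\begin{equation}
\label{eq:growth}
\Phi(z)-\Phi(y)\ge\kappa(\norm{z-y}-\delta),\qquad\Phi'(z)-\Phi'(y')\ge\kappa(\norm{z-y'}-\delta).
\end{equation}

In the profile $\locs_n$, put $\lfloor\eps n/(1+\eps)\rfloor$ agents at $x$. Put the others in the support of $\varphi$, with empirical distribution converging weakly to $\varphi$. Obtain $\locs_n'$ by moving the first group to $x'$. The functions $p\mapsto\norm{z-p}-\norm z$ are $1$-Lipschitz and vanish at $0$, and all agents lie in a fixed compact set. Hence $\frac{1+\eps}n\SC(\locs_n,z)\to\Phi(z)$ uniformly in $z\in\R^d$, and similarly for $\locs'_n$ and $\Phi'$.

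Let a mechanism with ratio at most $1+\gamma$ output $Y$ on $\locs_n$ and $Y'$ on $\locs'_n$. Then $\Ex\,\Phi(Y)\le(1+\gamma)\Phi(y)+o(1)$, with an error term independent of the mechanism. For small $\gamma$ and all large $n$ this is at most $\Phi(y)+\kappa\delta$, so~\eqref{eq:growth} gives $\Ex\norm{Y-y}\le2\delta$. In the same way $\Ex\norm{Y'-y'}\le2\delta$. Therefore $\Ex\norm{x-Y}-\Ex\norm{x-Y'}\ge\delta$. The group at $x$ gains by reporting $x'$, so the mechanism is not strategy-proof.
\end{proof}

\begin{lemma}
\label{lm:polyhedral}
If $H^{-1}$ is compatible for every $H\in\HH_+$, then the norm is three-level.
\end{lemma}
\begin{proof}
For a nonzero subspace $U$ and $H\in\HH_+$, let $H_U^{-1}$ be the symmetric matrix that maps $a$ to the minimizer of $\frac12\ip y{Hy}-\ip ay$ over $y\in U$. Call $U$ \emph{good} if $H_U^{-1}$ is compatible for all $H\in\HH_+$. By assumption $\R^d$ is good. Let $\HH_U$ be the closure of the cone of quadratic forms on $U$ obtained by restricting members of $\HH$.

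\emph{Step 1: if $\norm v=1$ and $\R v$ is good, then $\ip av\in\{0,\pm1\}$ for all $a\in A$.}
Here $H_U^{-1}$ is a positive multiple of $vv^{\mathsf T}$, so $\ip av^2\ge\ip av\ip bv$ for all $a,b\in A$. Taking the supremum over $b$ gives $\ip av^2\ge|\ip av|$. Since $|\ip av|\le1$, the statement follows.

\emph{Step 2: if $U$ is good and $Q\in\HH_U$ has kernel $U'\ne0$, then $U'$ is good.}
Let $Q$ be the limit of the restrictions of $H_k\in\HH$. For $H\in\HH_+$ and $t>0$, the matrix $(H+tH_k)_U^{-1}$ is compatible. Let $k\to\infty$ and then $t\to\infty$. The penalty $tQ$ confines the minimizer to $U'$, so the limit is $H_{U'}^{-1}$.

\emph{Step 3: every extreme point $z$ of $B$ spans a good line.}
Let $U\ni z$ be a good subspace of least dimension, and suppose that $\dim U\ge2$. Let $\Sigma$ be the Hessian measure of the norm restricted to $U$. Differentiating Euler's identity for homogeneous functions gives $\Sigma(dy)\,y=0$. Since $z$ is extreme, the norm is not affine on any neighborhood of $z$ in $U$. So $\Sigma$ vanishes on no such neighborhood.

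Take a smooth $\psi_k\ge0$ on $U$ with $\psi_k(z)>0$, supported within Euclidean distance $1/k$ of $z$. Then $Q_k=\int\psi_k\,d\Sigma=\int_U\norm y\nabla^2\psi_k(y)\,dy$ is nonzero. It belongs to $\HH_U$: take for $\varphi$ the product of $\psi_k$ with an approximate identity on $U^\perp$. Moreover,
\[
\norm{Q_kz}_2=\Bigl\lVert\int\psi_k(y)\,\Sigma(dy)(z-y)\Bigr\rVert_2\le\frac{\tr Q_k}k .
\]
A limit point of $Q_k/\tr Q_k$ is a nonzero member of $\HH_U$ whose kernel contains $z$. By Step 2 this contradicts the choice of $U$.

\emph{Step 4: conclusion.}
Apply Steps 1 and 3 to $d$ linearly independent extreme points of $B$. We get $|A|\le3^d$, so the norm is polyhedral. Let $e=b-a$ be an edge of $B^*$, and let $z$ be a vector maximized exactly on $[a,b]$. Near $z$ the norm equals a linear function plus $\frac12|\ip ey|$. Taking $\varphi$ concentrated near $z$ shows that $ee^{\mathsf T}\in\HH$. For a test vector $v$, the sum of $ee^{\mathsf T}$ over all edges $e\perp v$ has kernel $\R v$. Steps 2 and 1 now give~\eqref{eq:three}.
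\end{proof}

In Euclidean space a small instance gives a constant that does not depend on the dimension. We have not tried to optimize it.

\begin{claim}
\label{cl:euclid}
In $\LL_2(\R^d)$ with $d\ge2$ and $n$ divisible by $4$, every mechanism that is strategy-proof in expectation has ratio greater than $1.001$.
\end{claim}
\begin{proof}
By treating co-located groups as single agents, we may take $n=4$. Suppose that the ratio is at most $1.001$. Within a coordinate plane, let $\locs$ consist of $p_1=(24,7)$, $p_2=(24,-7)$, $p_3=(-24,7)$, and $p_4=(-24,-7)$. The origin has social cost $100$. The vectors
\[
\xi_1=(1,\,0.32),\quad\xi_2=(0.95,\,-0.31),\quad\xi_3=(-0.976,\,0.215),\quad\xi_4=(-0.974,\,-0.225)
\]
sum to zero and have lengths at most $1.05,1,1,1$. Hence for all $y\in\R^d$,
\[
\SC(\locs,y)+0.05\norm{y-p_1}\ge\textstyle\sum_i\ip{\xi_i}{p_i-y}=101.09 .
\]
So the expected cost of agent $1$ is at least $(101.09-100.1)/0.05=19.8$.

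Let her report $p_2$ instead. The new social cost is $98$ at $p_2$. The gradients at $p_2$ of the distances to $p_3$ and $p_4$ sum to $(1.96,-0.28)$, which has length less than $1.98$. So the new social cost is at least $98+0.02\norm{y-p_2}$ everywhere. The expected distance from the output to $p_2$ is then at most $0.098/0.02=4.9$. Her expected cost is at most $14+4.9<19.8$, a contradiction.
\end{proof}

\section{Classification of Three-Level Norms}
\label{sec:class}
\begin{theorem}
\label{thm:class}
A norm is three-level if and only if it is linearly isometric to an $\LL_1$-sum of maximum, range, and budget norms.
\end{theorem}

One direction is Claim~\ref{cl:examples}. For the other, fix a three-level norm. Vertices, edges, and faces are those of $B^*$ unless we say otherwise. We use the following standard facts~\cite{Ziegler95,Oxley11}.
\begin{itemize}
\item A polytope whose $2$-faces are all centrally symmetric is a zonotope, that is, a sum of segments.
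\item The vertices of a polytope that lie in an open halfspace induce a connected subgraph.
\item Every nontrivial linear dependency contains a minimal one whose coefficients have the same signs.
\item In a connected matroid, any two elements lie in a common minimal dependent set.
\end{itemize}

\subsection{Reduction to a triangular face}
Suppose that $\R^d=U_1\oplus U_2$ with $U_1,U_2\ne0$ and $E\subseteq U_1\cup U_2$. Write $y=y_1+y_2$ with $y_1\perp U_2$ and $y_2\perp U_1$. Each edge is orthogonal to $y_1$ or to $y_2$, so a vertex that maximizes $y$ maximizes both $y_1$ and $y_2$. Thus $\norm y=\norm{y_1}+\norm{y_2}$, and the space is an $\LL_1$-sum. By Claim~\ref{cl:examples} and induction on $d$, we may assume from now on that there is no such splitting. In other words, the vector matroid of $E$ is connected.

\begin{lemma}
\label{lm:connected}
\begin{enumerate}[label=(\roman*)]
\item For any nonzero $c,w\in\R^d$, some test vector gives both of them a nonzero level.
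\item If $W\ne0$ is a subspace and $c$ lies in every flat complementary to $W$, then $c=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Adding $c$ and $w$ as new elements keeps the matroid connected. So there is a minimal dependent set $\{c,w\}\cup S$ with $S\subseteq E$. Extend $S\cup\{c\}$ to a basis using edges, and take $v\neq0$ orthogonal to all basis vectors other than $c$. Then $\ip cv\ne0$, and the dependency gives $\ip wv\ne0$.

(ii) If $c\ne0$, apply (i) with some $w\in W\setminus\{0\}$. The flat $v^\perp$ satisfies $v^\perp+W=\R^d$, so it contains a flat complementary to $W$. That flat misses $c$.
\end{proof}

\begin{lemma}
\label{lm:zonotope}
If $B^*$ is a zonotope, then the norm is a budget norm.
\end{lemma}
\begin{proof}
Write $\norm y=\sum_k|\ip{g_k}y|$ with pairwise nonparallel generators $g_k$. These are the edge directions. Let $v$ be a test vector, and follow the vertex maximizing $u+tv$ for a generic $u$ as $t$ increases. It changes once for each $k$ with $\ip{g_k}v\ne0$, and its level then rises by $2|\ip{g_k}v|$. By~\eqref{eq:three}, at most two generators have nonzero level, and if there are two, their levels have the same absolute value.

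Choose coordinates in which $g_1,\dots,g_d$ is the standard basis. The coordinate vectors are test vectors. So the other generators have entries in $\{0,\pm1\}$ and pairwise disjoint supports. The case $d=1$ is trivial. For $d\ge2$, connectivity forces exactly one further generator, with full support. After changing signs, the norm is $\sum_j|y_j|+|\sum_jy_j|$, which is the budget norm.
\end{proof}

From now on assume that $B^*$ is not a zonotope. Then $d\ge3$, and some $2$-face is not centrally symmetric. By the next lemma this face is a triangle.

\begin{lemma}
\label{lm:faces}
Every $2$-face is a triangle or a parallelogram.
\end{lemma}
\begin{proof}
Let $\Lambda\supseteq A$ be the lattice of points that have integer levels at all unit test vectors. If $c\in\Lambda\cap B^*$ is nonzero, then by Lemma~\ref{lm:connected}(i) the unit test vectors with $\ip cv=1$ span $\R^d$. So $c$ is a vertex. Hence a $2$-face is a lattice polygon whose only lattice points are its vertices. It has at most four vertices, since among five points of a planar lattice some two have a lattice midpoint. If it has four, then all triangles formed by three of them have equal area by Pick's formula, so it is a parallelogram.
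\end{proof}

\subsection{The edges at a vertex}
The \emph{normal} of a facet is the vector at which the facet has level $1$. It is a unit test vector. A facet containing $a$ \emph{cuts} $f\in E_a$ if it does not contain $a+f$. Two edges $f,g\in E_a$ are \emph{partners} if they span a triangular face. In that case $f-g\in E$.

\begin{lemma}
\label{lm:types}
Let $[a,b]$ be an edge, and consider the facets that contain exactly one of $a,b$. Either their normals all give the other endpoint level $0$, or they all give it level $-1$. We call the edge \emph{short} in the first case and \emph{long} in the second. The three edges of a triangular face have the same type.
\end{lemma}
\begin{proof}
The normals of the facets containing $a$ are the vertices of the polytope $\{v\in B:\ip av=1\}$. Those with $\ip bv<1$ induce a connected subgraph. If both levels occur, then there are adjacent $v,v'$ with $\ip bv=0$ and $\ip b{v'}=-1$. Their facets share a $(d-2)$-dimensional face. The vector $u=2v-v'$ is orthogonal to the edges of this face and to $b-a$, so it is a test vector. Since $\ip au=1$, property~\eqref{eq:three} gives $\norm u=1$. Then $v=(u+v')/2$ is not a vertex of $B$, a contradiction.

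If a facet normal $v$ gives $a,b$ the levels $1,-1$, then $-v$ gives them $-1,1$. So the type is the same from both ends. Finally, let $abc$ be a triangular face with $[a,b]$ long. A facet containing $a$ and $c$ but not $b$ gives $b$ level $-1$, so $[c,b]$ is long. By symmetry so is $[c,a]$.
\end{proof}

An edge $f$ is long exactly when it has level $\pm2$ at some facet normal, so its type depends only on the vector $f$. Put $\hat f=f$ for short edges and $\hat f=f/2$ for long ones. For $f\in E_a$, the normal of a facet containing $a$ gives $\hat f$ level $-1$ if the facet cuts $f$, and level $0$ otherwise.

A \emph{route} at $a$ is a linearly independent set $R\subseteq E_a$ with $\sum_{f\in R}\hat f=-a$. Each facet containing $a$ cuts exactly one edge of each route.

\begin{claim}
\label{cl:routes}
For any basis $f_1,\dots,f_d$ contained in $E_a$, the coefficients of $-a$ with respect to $\hat f_1,\dots,\hat f_d$ lie in $\{0,1\}$. Every $f\in E_a$ belongs to a route.
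\end{claim}
\begin{proof}
Suppose that the coefficient of $\hat f_k$ is nonzero. The test vector orthogonal to the other basis edges can then be scaled so that $a$ has level $1$. By~\eqref{eq:three} it has norm $1$, so it is the normal of a facet that cuts $f_k$. Hence the coefficient is $1$. For the second statement, complete $f$ to a basis using the edges at $a$ of a facet that cuts $f$.
\end{proof}

A \emph{cycle} at $a$ is a minimal linearly dependent subset of $E_a$. The signs in its dependency split it into two \emph{sides}. Each side has at least two edges, because $E_a$ consists of the extreme rays of a pointed cone. The next lemma is the main step of the classification.

\begin{lemma}[Structure of cycles]
\label{lm:cycles}
Let $a$ be a vertex.
\begin{enumerate}[label=(\roman*)]
\item Two edges in $E_a$ span a $2$-face unless they form a side of a cycle.
\item All edges of a cycle have the same type. In a long cycle, both sides have two edges, and any two edges on opposite sides are partners. In a short cycle, each edge has at most one partner on the opposite side.
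\item Both sides of every cycle are routes.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $f,g$ do not span a $2$-face, then $f+g$ is a positive combination of edges in $E_a$ that involves a third edge. This gives a dependency whose negative part lies in $\{f,g\}$. A minimal dependency with the same signs has $\{f,g\}$ as a side.

\emph{Normalizing a cycle.}
Take a cycle with dependency $\sum_{i=1}^p\lambda_i\hat f_i=\sum_{j=1}^q\mu_j\hat g_j$, where all $\lambda_i,\mu_j>0$, and let $W$ be its span. From the edges at $a$ of a facet that cuts $f_1$, choose a basis of a flat $K$ complementary to $W$. Then $a\notin K$. There are numbers $\alpha_i,\beta_j$ such that for every $\tau\in\R$,
\[
-a\equiv\sum_i(\alpha_i+\tau)\lambda_i\hat f_i+\sum_j(\beta_j-\tau)\mu_j\hat g_j\pmod K .
\]
Whenever one of these coefficients vanishes, Claim~\ref{cl:routes} shows that all of them lie in $\{0,1\}$. Taking $\tau=-\max_i\alpha_i$ shows that the $\alpha_i$ are equal, and similarly the $\beta_j$ are equal. Since $a\notin K$, when the coefficients on one side vanish, those on the other side are nonzero and so equal $1$. Thus each side is contained in a route, and
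\begin{equation}
\label{eq:cycle}
w:=\sum_i\hat f_i=\sum_j\hat g_j,\qquad-a\equiv w\pmod K .
\end{equation}
For any flat $K'$ complementary to $W$, a vector orthogonal to $K'$ is specified by the levels of the $\hat f_i$ and $\hat g_j$. These can be chosen freely, provided that the two sides have equal sums. Levels that we do not mention are $0$.

(ii) Take $v\perp K$ with $\hat f_i$ and $\hat g_j$ at level $-1$. It is a test vector with $\ip av=1$, so it is the normal of a facet that cuts both edges. They are therefore not in a common route, and by (i) they span a $2$-face. If one of them is long, then $a+f_i+g_j$ has level at most $-2$, so this face is a triangle and both edges are long. Hence either all edges of the cycle are short, or all are long and all opposite pairs are partners.

Now suppose that $g_1$ is a partner of both $f_1$ and $f_2$. If $p\ge3$, take $v\perp K$ with $\hat f_1,\hat f_2,\hat g_1$ at level $-1$ and $\hat f_3$ at level $1$. Since $f_1-g_1$ and $f_2-g_1$ are edges, $v$ is a test vector. But $a$ has level $1$ and $a+f_3$ has a greater level, contradicting~\eqref{eq:three}. So $p=2$. Next take $v\perp K$ with $\hat f_1,\hat f_2,\hat g_1,\hat g_2$ at level $-\frac12$. This is again a test vector with $\ip av=1$. If $f_1$ were short, then $a+f_1$ would have level $\frac12$. So the cycle is long. The same argument with the sides exchanged completes (ii).

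(iii) Let $o=a+w$. By Lemma~\ref{lm:connected}(ii), it suffices to show that $o\in K'$ for every flat $K'$ complementary to $W$.

\emph{Short cycles.}
Let $v_{ij}\perp K'$ be the test vector with $f_i$ and $g_j$ at level $-1$, and let $\theta_{ij}=\ip a{v_{ij}}$. There are vertices at levels $\theta_{ij}$ and $\theta_{ij}-1$, so $\theta_{ij}\in\{0,\frac12,1\}$. If $f_i,g_j$ are not partners, they span a parallelogram. Then $\theta_{ij}-2$ is also the level of a vertex, so $\theta_{ij}=1$. If they are partners, choose $i'\ne i$ and $j'\ne j$. From $v_{ij}+v_{i'j'}=v_{ij'}+v_{i'j}$ and (ii) we get $\theta_{ij}+\theta_{i'j'}=2$, so again $\theta_{ij}=1$. Thus $o$ is orthogonal to all $v_{ij}$. These vectors span the orthogonal complement of $K'$, so $o\in K'$.

\emph{Long cycles.}
Here $o$ is the midpoint of $a+f_1$ and $a+f_2$, and also of $a+g_1$ and $a+g_2$. Write these four vertices as $o\pm u_2$ and $o\pm u_3$, and write $a=o+u_1$. Then $u_1,u_2,u_3$ is a basis of $W$, and all $u_i\pm u_j$ with $i\ne j$ are edges. So the vectors orthogonal to $K'$ that give $(u_1,u_2,u_3)$ the levels
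\[
(1,0,0),\qquad(0,1,0),\qquad(0,0,1),\qquad(1,1,1)
\]
are test vectors. Write $o\equiv\tau_1u_1+\tau_2u_2+\tau_3u_3\pmod{K'}$. At the second test vector there are vertices at levels $\tau_2$ and $\tau_2\pm1$, so $\tau_2=0$. Likewise $\tau_3=0$. At the fourth there are vertices at levels $\tau_1\pm1$. Hence, for every choice of $K'$,
\begin{equation}
\label{eq:tau}
o\equiv\tau_1u_1\pmod{K'}\qquad\text{with }\tau_1\in\{0,\pm1\}.
\end{equation}
Suppose that $\tau_1\ne0$ for some $K'$. At the first test vector, the four vertices $o\pm u_2$, $o\pm u_3$ have the same nonzero level, and $a$ has a different one. By~\eqref{eq:three} they lie in a face that misses $a$, and hence in a facet that misses $a$. Its normal $v$ satisfies $\ip ov=1$ and $\ip av=-1$, because the edges are long. So $\ip{u_1}v=-2$. For a flat complementary to $W$ inside $v^\perp$ we get $\tau_1=-\frac12$, contradicting~\eqref{eq:tau}.
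\end{proof}

Let $R\ne R'$ be routes at $a$. Their difference is a dependency, so there is a cycle with one side in $R\setminus R'$ and the other in $R'\setminus R$. These sides are routes, and no route properly contains another. So $R$ and $R'$ are disjoint and are themselves the sides of a cycle. Since cycles generate all dependencies, we obtain a complete description of the edges at a vertex.

\begin{corollary}
\label{cor:local}
The routes at $a$ partition $E_a$, and the cycles at $a$ are exactly the unions of two distinct routes. Any assignment of levels to the vectors $\hat f$, $f\in E_a$, with the same sum on every route is realized by a unique vector. In particular, if there are $m(a)$ routes, then $|E_a|=d+m(a)-1$.
\end{corollary}

\subsection{Identifying the norm}
We know that $B^*$ has a triangular face, which is either long or short. The next two lemmas therefore complete the proof of Theorem~\ref{thm:class}.

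\begin{lemma}
\label{lm:long}
If $B^*$ has a long triangular face, then the norm is a maximum norm.
\end{lemma}
\begin{proof}
Let $abc$ be this face. Suppose that $m(a)=m(b)=1$. Then $a$ has exactly $d$ edges, so a unique facet contains $a$ but not $b$, and this facet contains $c$. The same holds with $a$ and $b$ exchanged. Since $[a,b]$ is long, these two facets are opposite, and they cannot both contain $c$. So we may assume that $m(a)\ge2$.

Consider any vertex that has a long edge and at least two routes. By Lemma~\ref{lm:cycles}(ii) and Corollary~\ref{cor:local}, all its edges are long, each route has two edges, and there are $d-1$ routes. So it has exactly $2d-2$ neighbors.

For a route $\{f,f'\}$ at $a$ we have $(a+f)+(a+f')=0$. Thus the neighbors of $a$ are $\pm x_1,\dots,\pm x_{d-1}$. By Lemma~\ref{lm:cycles}(ii) and central symmetry, any two non-antipodal points of $S=\{\pm a,\pm x_1,\dots,\pm x_{d-1}\}$ are joined by a long edge. Each point of $S$ has $2d-2>d$ neighbors in $S$. It therefore has at least two routes, and so it has no other neighbors. The graph of $B^*$ is connected, so $A=S$. Hence $B^*$ is a cross-polytope.
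\end{proof}

\begin{lemma}
\label{lm:short}
If all triangular faces of $B^*$ are short, then the norm is a range norm.
\end{lemma}
\begin{proof}
Let $a$ be any vertex of a triangular face. We specify vectors by levels as in Corollary~\ref{cor:local}, and unmentioned levels are again $0$.

\emph{Step 1: partners lie in different routes.}
Suppose that partners $f,g$ lie in one route. Give them level $-\frac12$, and give one vector $\hat h$ in each other route level $-1$. Since $f-g\in E$, this is a test vector. It gives $a$ and $a+f$ the levels $1$ and $\frac12$, a contradiction. It follows that $m(a)\ge2$ and that all edges at $a$ are short.

\emph{Step 2: among three edges $f,g,h$ from three different routes, two are partners.}
Otherwise all three pairs span parallelograms, so $g,h\in E_b$ for $b=a+f$. Give level $-1$ to one edge in each route, including $f,g,h$. At this test vector $a$ has level $1$ and $b+g+h$ has level $-2$, so $b+g+h\notin B^*$. Thus $\{g,h\}$ is not a route at $b$, and it does not span a parallelogram there. By Lemma~\ref{lm:cycles} it spans a triangle, so $g-h\in E$.

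Now give $g$ and $h$ level $1$, and give one further edge in each of their routes level $-1$. All edges in the route of $f$ have level $0$, and $g-h\in E$, so this is a test vector. The vertices $a$, $a+g$, $a+g+h$ have levels $0,1,2$, a contradiction.

\emph{Step 3: if $m(a)\ge3$, then every route has two edges, and every edge has a partner in each other route.}
Take an edge $g$ and a route $R$ that does not contain it. By Lemma~\ref{lm:cycles}(ii), a third route contains an edge $h$ that is not a partner of $g$. By Step 2, each edge of $R$ is a partner of $g$ or of $h$. Each of $g,h$ has at most one partner in $R$, and $|R|\ge2$. The statement follows.

\emph{Step 4: if $m(a)=2$, then both routes have two edges.}
Let $f\in R$ and $g\in R'$ be partners, and suppose that $|R|\ge3$. By Lemma~\ref{lm:cycles} and Step 1, $f$ spans a parallelogram with every edge in $E_a\setminus\{f,g\}$. So these edges also belong to $E_b$ for $b=a+f$, as do $-f$ and $g-f$. The sets $R\setminus\{f\}$ and $(R'\setminus\{g\})\cup\{g-f\}$ are independent and sum to $-b$. They are two distinct routes at $b$, and neither contains $-f$. Hence $m(b)\ge3$. By Step 3 applied at $b$, the edge $-f$ has a partner in $R\setminus\{f\}$. But it spans parallelograms with all these edges, a contradiction. The same argument applies to $R'$.

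\emph{Step 5: coordinates.}
We now have $d-1$ routes $\{f_j,f_j'\}$ at $a$. Label them so that $f_1$ is a partner of $f_j$ for all $j>1$. Then $f_1'$ is a partner of none of these $f_j$, so by Step 2 all the $f_j$ are pairwise partners. Consequently $f_j$ and $f_k'$ span a parallelogram for $j\ne k$.

The vectors $a,f_1,\dots,f_{d-1}$ form a basis. Identify $\R^d$ with the zero-sum hyperplane in $\R^{\{0,\dots,d\}}$ by
\[
a=e_0-e_d,\qquad f_j=e_j-e_0,\qquad f_j'=e_d-e_j .
\]
The vertices $\pm a$, $\pm(a+f_j)$, $\pm(a+f_j')$, and $a+f_j+f_k'$ are exactly the vectors $e_r-e_s$ with $r\ne s$. All of these vectors are also edges, except possibly $\pm(e_0-e_d)$. So the indicator vector of a nonempty proper subset $S\subset\{0,\dots,d\}$ is a test vector, unless $S$ or its complement is $\{0,d\}$. For all such $S$ and every vertex $x$, property~\eqref{eq:three} gives $\sum_{r\in S}x_r\in\{0,\pm1\}$.

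Singletons show that $x$ has entries in $\{0,\pm1\}$. If $x$ is not of the form $e_r-e_s$, then it has a pair of entries $1$ and a pair of entries $-1$. Both pairs must be exceptional sets. This forces $d=3$ and $x=\pm(e_1+e_2-e_0-e_3)=\pm(a+f_1+f_2)$. But $a+f_1+f_2\notin B^*$, since it lies in the plane of the triangular face spanned by $f_1,f_2$ and outside that face. Hence $A=\{e_r-e_s:r\ne s\}$, and the norm is the range norm.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}
We determined all finite-dimensional normed spaces in which a facility can be located both optimally and truthfully. They include $\LL_\infty(\R^d)$, where the coordinate-wise median performs worst. The factor $3$ in that space therefore comes from treating the coordinates separately, and incentives do not require it. For every norm outside our list, a constant-factor loss is unavoidable even with randomization.

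Our results do not determine the size of that loss. For $1<q<\infty$ with $q\ne2$, we do not know whether the coordinate-wise median is the best deterministic mechanism in high dimension. If it is, then the optimal dimension-free ratio tends to $3$ as $q\to\infty$ and drops to $1$ at $q=\infty$. For randomized mechanisms in the Euclidean plane, the gap between our lower bound and the upper bound $4/\pi$ of~\cite{Barak26} remains wide.

\end{document}
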